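\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\bF}{\mathbb F}
\newcommand{\cC}{\mathcal C}

\title[Connectivity of the PRA Graph: An Elementary Proof]
{An Elementary Proof of the Connectivity of the Product Replacement Graph in Bounded Lie Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avni and Garion proved that the generating $k$-tuples of a finite quasi-simple group of Lie type form a single Nielsen class once $k$ is large in terms of the Lie rank $r$. We give a short proof which needs only B\'ezout's inequality, textbook facts on algebraic groups, and a double count. It uses neither the results of Larsen and Pink nor the classification of finite simple groups, and it treats all types and all characteristics at once. It also lowers the bound on $k$ from at least exponential in $r$ to $O(r^4\log 2r)$.
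\end{abstract}

\maketitle

\footnotetext{2020 {\it Mathematics Subject Classification:} 20D06, 20G40, 20F05.}

\section{Introduction}

\subsection{The Product Replacement Graph}
Let $\Ga$ be a finite group. A \emph{Nielsen move} on a tuple $(x_1,\ldots,x_k)\in\Ga^k$ exchanges two entries, inverts an entry, or multiplies an entry $x_i$, on either side, by $x_j^{\pm1}$ for some $j\neq i$. The \emph{extended PRA graph} $\tilde X_k(\Ga)$ has the generating $k$-tuples of $\Ga$ as vertices and the Nielsen moves as edges. It is named after the Product Replacement Algorithm \cite{CLMNO}, which samples elements of $\Ga$ by performing multiplication moves at random. The graph is connected exactly when $\Aut(F_k)$ is transitive on the epimorphisms from the free group $F_k$ onto $\Ga$. See \cite{P} for a survey.

By a sequence of Nielsen moves, an entry can be multiplied on either side by any element of the subgroup generated by the other entries. We use this throughout. A tuple is \emph{redundant} if one of its entries lies in the subgroup generated by the others. That entry can then be replaced by $1$.

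\subsection{Connectivity of the PRA Graph}
A conjecture of Wiegold predicts that $\tilde X_k(\Ga)$ is connected whenever $\Ga$ is simple and $k\geq3$. Gilman \cite{Gi} proved this for $\PSL(2,p)$, and Evans \cite{E} for $\PSL(2,2^e)$ and the Suzuki groups. Garion \cite{Ga} treated $\PSL(2,q)$ for $k\geq4$.

Avni and Garion \cite{AG} proved connectivity for all groups of Lie type when $k$ is large in terms of the rank alone. Their proof rests on the work of Larsen and Pink \cite{LP}: the identification of sufficiently general finite subgroups as groups of Lie type, the field attached to such a subgroup, and estimates for its centralizers and conjugacy classes. Characteristics $2$ and $3$ need a separate argument, and the resulting bound is at least exponential in the rank.

Harper \cite{Har} later used the classification to bound the length of irredundant generating tuples. For a simple group of rank $r$ over $\bF_{p^f}$, his bound is polynomial in $r$ and in the number of primes dividing $f$. Without Nielsen moves, this dependence on the field is unavoidable. Analogues of the Avni--Garion theorem for compact groups and for algebraic groups in characteristic zero were recently obtained by Cantat, Dupont and Martin-Baillon \cite{CDM}, using Jordan's theorem, and by Cohen and Vigdorovich \cite{CV}, using Harper's bound.

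\subsection{Main Theorem}
A finite group $\Ga$ is \emph{quasi-simple} if it is perfect and $\Ga/Z(\Ga)$ is non-abelian simple. Its Lie type and Lie rank, when defined, are those of $\Ga/Z(\Ga)$. The following is the main theorem of \cite{AG}, with a bound added.

\begin{thm}\label{thm:main}
There is a function $c(r)=O(r^4\log 2r)$ such that $\tilde X_k(\Ga)$ is connected whenever $\Ga$ is a finite quasi-simple group of Lie type, twisted or not, of rank at most $r$, and $k\geq c(r)$.
\end{thm}

We know of no earlier bound that is polynomial in $r$ and independent of the field. The only property of the groups of Lie type that we need is that they lie in algebraic groups of bounded dimension, so we prove the theorem in the following form.

\begin{thm}\label{thm:dim}
Let $\Ga$ be a finite quasi-simple group. Suppose that $\Ga/Z(\Ga)$ embeds in a connected linear algebraic group of dimension $d$ over an algebraically closed field. Then $\tilde X_k(\Ga)$ is connected for all $k\geq 500\,d^2\log_2d$.
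\end{thm}

\subsection{Organization}
The task is to connect a long generating tuple to a redundant one. We never identify the subgroups generated by parts of the tuple, but only compare their orders.

Suppose that $K=\langle x_1,\ldots,x_{k-1}\rangle$ is as large as Nielsen moves can make it. In Section 2 we show that the coset $Kx_k$ contains an element $w$ whose root values all have order greater than a fixed power $|K|^\varepsilon$. Replace $x_k$ by $w$. The groups $\langle w,x_1,\ldots,x_j\rangle$ with $j\le k-2$ have order at most $|K|$, so their chain has a long stretch whose total index is smaller than the orders of these root values. In Section 3 we show that some maximal torus then accounts for all but a bounded part of this index. In Section 4 we use this to move many entries into the torus, where Euclid's algorithm makes one of them trivial.

Several ingredients have precedents. Moving entries into a torus goes back to Evans \cite{E}. It is also central in \cite{AG}, from which we take the idea of first setting aside a short subtuple that generates a general subgroup. Our notion of a general subgroup is a variant of that of \cite{LP}. Approximating a group by its equations of bounded degree is a standard device (see for example \cite{DJK}), and Lemma \ref{lem:escape} is a form of escape from subvarieties (compare \cite{EMO}). A qualitative relative of Proposition \ref{prop:coset} is proved in \cite{AGe}. The count in Section 3 is modelled on Jordan's count of maximal tori, and on the pivot argument in the product theorems of \cite{BGT,He,PS}. No result of these papers is used below.

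\section{General Subgroups of Simple Algebraic Groups}

\subsection{Notations}\label{subsec:notation}
Let $\bF$ be an algebraically closed field of any characteristic. Let $G$ be the adjoint Chevalley group over $\bF$ of an irreducible root system $\Phi$, with rank $\ell$ and Weyl group $W$. Put
\[
n=\dim G=\ell+|\Phi|\geq3 .
\]
We view $G$ inside $\SL_n(\bF)$ through its action on the Lie algebra. A \emph{polynomial} means a polynomial in the $n^2$ matrix entries, and $X^\circ$ denotes the identity component of a closed subgroup $X$. We use the following standard facts; see \cite[Chapter 4]{Ca1}, \cite[Chapter 1 and Theorem 3.5.3]{Ca2} and \cite[\S5]{St}.

\begin{enumerate}
\item[(F1)] $G$ is closed and connected, and has no proper closed normal subgroup of positive dimension. It is generated by the root subgroups $U_\al=\{u_\al(z):z\in\bF\}$, and the entries of $u_\al(z)$ have degree at most $3$ in $z$.
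\item[(F2)] Every semisimple element lies in a maximal torus $T$. We have $T\cong(\bF^\times)^\ell$ and $N_G(T)/T\cong W$. The eigenvalues of $t\in T$ are $1$, taken $\ell$ times, and the values $\al(t)$ of the roots, which are non-trivial characters of $T$. If all $\al(t)\neq1$, then $t$ is called \emph{regular}, and $C_G(t)^\circ=T$.
\item[(F3)] Dividing a connected linear algebraic group of dimension $d$ by its solvable radical, and then by the center, gives a group abstractly isomorphic to a direct product of groups $G$ as above, each of dimension at most $d$.
\end{enumerate}

The \emph{root values} of $g\in G$ are the numbers $\al(t)$, $\al\in\Phi$, where $t$ is the semisimple part of $g$ and the roots are those of a maximal torus containing $t$. Thus they are the eigenvalues of $g$ that remain after deleting $\ell$ copies of $1$.

\subsection{Envelopes}

\begin{lem}\label{lem:bezout}
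Let $D\geq1$. If a subgroup $X\subset G$ is the common zero set in $G$ of polynomials of degree at most $D$, then $[X:X^\circ]\leq(6nD)^{2n}$.
\end{lem}

\begin{proof}
The closure of a product of root subgroups is irreducible. Unless it equals $G$, multiplying by a suitable further root subgroup raises its dimension, by (F1). So some product $P$ of $n$ root subgroups contains a dense open subset of $G$, and then $PP=G$. This gives a surjection $\varphi:\bF^{2n}\to G$ whose entries have degree at most $6n$.

The set $\varphi^{-1}(X)$ is defined by equations of degree at most $E=6nD$. Impose them one at a time. By B\'ezout's inequality for the intersection of a variety with a hypersurface \cite[Theorem I.7.7]{Hart}, the sum of $\deg(Z)E^{\dim Z}$ over the irreducible components $Z$ never increases. So $\varphi^{-1}(X)$ has at most $E^{2n}$ components. Each of them is mapped into one coset of $X^\circ$, and every coset is met.
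\end{proof}

\begin{defn}
For a subgroup $K\subset G$ and $D\geq1$, let $I_D(K)$ be the space of polynomials of degree at most $D$ that vanish on $K$. The \emph{envelope} $K^{(D)}$ is the common zero set of $I_D(K)$ in $G$. We call $K$ \emph{general} if $K^{(n^2)}=G$.
\end{defn}

Envelopes grow with $K$, so a subgroup that contains a general subgroup is general.

\begin{lem}\label{lem:envelope}
The envelope $K^{(D)}$ is a closed subgroup containing $K$. It is normalized by $N_G(K)$.
\end{lem}

\begin{proof}
Put $X=K^{(D)}$, and let $g\in X$ and $f\in I_D(K)$. For $h\in K$, the polynomial $x\mapsto f(hx)$ lies in $I_D(K)$, so $f(hg)=0$. Hence $x\mapsto f(xg)$ lies in $I_D(K)$, and therefore vanishes on $X$. This shows that $Xg\subset X$. The descending chain of closed sets $Xg^j$ stabilizes, so $Xg=X$ and $g^{-1}\in X$. Thus $X$ is a group. Finally, conjugation by $N_G(K)$ preserves $I_D(K)$.
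\end{proof}

\subsection{Root Values in a Coset of a General Subgroup}

\begin{lem}\label{lem:escape}
Let $K\subset G$ be finite and general. Let $f_1,\ldots,f_s$ be polynomials of degree at most $n$, none of which vanishes identically on $G$. If $|K|>(6n^2s)^{2n}$, then $f_1\cdots f_s$ does not vanish identically on $K$.
\end{lem}

\begin{proof}
Suppose that it does. Then it vanishes on $X=K^{(sn)}$. By Lemma \ref{lem:bezout}, $[X:X^\circ]<|K|\leq|X|$, so $X^\circ$ has positive dimension. As $X^\circ$ is irreducible, some $f_i$ vanishes on it. Hence $Y=(X^\circ)^{(n)}$ is a proper closed subgroup of positive dimension. Since $K$ normalizes $X^\circ$, it normalizes $Y$.

Fix $y\in Y$ and $f\in I_n(X^\circ)$. On $\SL_n$, the inverse of $g$ is its adjugate $\adj(g)$, whose entries have degree $n-1$. So $g\mapsto f(gy\adj(g))$ is a polynomial of degree at most $n^2$ that vanishes on $K$. Since $K$ is general, it vanishes on $G$. This means that $Y$ is normal in $G$, contrary to (F1).
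\end{proof}

\begin{prop}\label{prop:coset}
Let $K\subset G$ be finite and general, and let $N\geq1$ be a real number with $|K|>(6n^2N^2)^{2n}$. Then every coset $Ky$, $y\in G$, contains an element whose root values all have multiplicative order greater than $N$.
\end{prop}

\begin{proof}
For a matrix $g$, let $p(z,g)$ be the quotient in the division of $\det(zI-g)$ by $(z-1)^\ell$. Its coefficients are linear in those of $\det(zI-g)$, so they are polynomials of degree at most $n$ in $g$. For $g\in G$, the zeros of $p(z,g)$ are the root values of $g$.

Given $\zeta\in\bF$, the function $p(\zeta,t)=\prod_\al(\zeta-\al(t))$ on a maximal torus is not zero, because the torus is irreducible and no root is constant. So $f_\zeta(x)=p(\zeta,xy)$ does not vanish identically on $G$. There are at most $N^2$ roots of unity $\zeta$ of order at most $N$. Apply Lemma \ref{lem:escape} to the corresponding polynomials $f_\zeta$.
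\end{proof}

\section{A Counting Lemma}

In this section the finite subgroups of $G$ are arbitrary; they need not be general.

\begin{lem}\label{lem:count}
Let $H\subset L$ be finite subgroups of $G$. Suppose that $L$ contains an element $w$ whose root values all have order at least $n[L:H]$. Then there is a maximal torus $T$ with
\[
[L:L\cap T]\leq 2|W|\cdot[H:H\cap T].
\]
\end{lem}

\begin{proof}
The semisimple part of $w$ is a power of $w$, so it lies in $L$. Let $T_0$ be a maximal torus containing it, and put $A=L\cap T_0$. Then $|\al(A)|\geq n[L:H]$ for every root $\al$ of $T_0$.

For $g\in L$, the subgroup $A_g=A\cap gHg^{-1}$ has index at most $[L:H]$ in $A$. So $|\al(A_g)|\geq n$, and $\ker\al$ contains at most $|A_g|/n$ elements of $A_g$. As $\ker\al=\ker(-\al)$, there are fewer than $n/2$ such kernels. Hence at least half of the elements of $A_g$ are regular.

Count the pairs $(t,g)\in A\times L$ with $t$ regular and $g^{-1}tg\in H$. By the above, there are at least $\frac12\sum_{g\in L}|A_g|$ of them. On the other hand, fix $h\in H$. If $(t,g)$ is such a pair with $g^{-1}tg=h$, then $g^{-1}T_0g=C_G(h)^\circ$. This confines $g$ to a single coset of $L\cap N_G(T_0)$, a group of order at most $|W||A|$, and $g$ determines $t$. Therefore
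\[
\sum_{g\in L}|A_g|\leq 2|W||A||H| .
\]
Choose $g\in L$ with $|A_g|\leq2|W||A||H|/|L|$, and put $T=g^{-1}T_0g$. Then $|L\cap T|=|A|$ and $|H\cap T|=|A_g|$, which gives the required inequality.
\end{proof}

\section{Proof of the Main Theorem}

The first lemma is the classical case of an abelian group.

\begin{lem}\label{lem:euclid}
Any $\ell+1$ elements of finite order in $(\bF^\times)^\ell$ can be transformed by Nielsen moves so that one of them is $1$.
\end{lem}

\begin{proof}
This is clear for $\ell=0$. In general, the first coordinates generate a finite subgroup of $\bF^\times$, so they are powers of a single element. Euclid's algorithm on the exponents is a sequence of Nielsen moves, after which $\ell$ of the elements have first coordinate $1$. Apply induction to these elements.
\end{proof}

\subsection{Obtaining a Redundant Tuple}
Put $m=\lceil24n\log_2n\rceil$. We have $6<n^2$. Also $|W|\leq n^\ell$, since an element of $W$ is determined by the images of the simple roots. Hence
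\begin{equation}\label{eq:m}
2^m>(6n^4)^{4n}\qquad\text{and}\qquad m\geq\ell+1+\log_2(2|W|).
\end{equation}

\begin{prop}\label{prop:redundant}
Let $S\subset G$ be a finite simple group that lies in no proper closed connected subgroup of $G$. If $k\geq10nm$, then every connected component of $\tilde X_k(S)$ contains a redundant tuple.
\end{prop}

\begin{proof}
Suppose that a component $\cC$ contains no redundant tuple. Then any $j$ entries of a tuple in $\cC$ generate a group of order at least $2^j$. In particular, $|S|\geq2^m$. Take $(x_1,\ldots,x_k)\in\cC$, and put $a=nm$.

\medskip
{\bf Step 1.} \emph{After reordering the entries, $\langle x_1,\ldots,x_a\rangle$ is general.}

Put $X_j=\langle x_1,\ldots,x_j\rangle^{(n^2)}$ for $j\geq0$. By Lemma \ref{lem:bezout} and \eqref{eq:m}, $[X_j:X_j^\circ]<2^m\leq|S|$. So if $X_j$ contains $S$, then the normal subgroup $S\cap X_j^\circ$ of $S$ is non-trivial. In that case $S\subset X_j^\circ$, and $X_j=G$.

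Consequently, as long as $X_j\neq G$, some entry lies outside $X_j$, and we reorder so that $x_{j+1}\notin X_j$. Then $X_{j+1}$ has larger dimension than $X_j$, or else it has the same identity component and at least twice as many components. So the chain $X_0\subsetneq X_1\subsetneq\cdots$ has at most $m$ terms of each dimension $0,\ldots,n-1$, and it reaches $G$ at some $j\leq a$.

\medskip
{\bf Step 2.} \emph{Finding a stretch of small index.}

Among the tuples in $\cC$ that begin with $x_1,\ldots,x_a$, choose one for which $K=\langle x_1,\ldots,x_{k-1}\rangle$ has the largest order, say $M$. Then $K$ is general and $M\geq2^m$. Put $N=nM^{1/(8n)}$. By \eqref{eq:m},
\[
(6n^2N^2)^{2n}=(6n^4)^{2n}M^{1/2}<M .
\]
By Proposition \ref{prop:coset}, there is $w\in Kx_k$ whose root values all have order greater than $N$. Replace $x_k$ by $w$, and consider the chain
\[
H_j=\langle w,x_1,\ldots,x_{a+jm}\rangle,\qquad 0\leq j\leq8n .
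\]
The tuple $(x_1,\ldots,x_{k-2},w,x_{k-1})$ lies in $\cC$, and $a+8nm\leq k-2$. So the choice of $K$ gives $|H_{8n}|\leq M$. Therefore, for some $j$,
\[
[H_{j+1}:H_j]\leq M^{1/(8n)}=N/n .
\]

\medskip
{\bf Step 3.} \emph{Moving entries into a torus.}

For this $j$, let $y_1,\ldots,y_m$ be the entries $x_{a+jm+1},\ldots,x_{a+(j+1)m}$, and put $L_i=\langle H_j,y_1,\ldots,y_i\rangle$. Lemma \ref{lem:count} applies to $L_0=H_j\subset L_m=H_{j+1}$ and $w$. It gives a maximal torus $T$ such that the indices $\nu_i=[L_i:L_i\cap T]$ satisfy
\[
\nu_0\leq\nu_1\leq\cdots\leq\nu_m\leq2|W|\nu_0 .
\]
So $\nu_i\geq2\nu_{i-1}$ for at most $\log_2(2|W|)$ values of $i$. By \eqref{eq:m}, there are at least $\ell+1$ values of $i$ with $\nu_i<2\nu_{i-1}$.

For such an $i$, put $B=L_i\cap T$. Then
\[
|BL_{i-1}|=|B|\,\nu_{i-1}>\tfrac12|B|\,\nu_i=\tfrac12|L_i| ,
\]
so the subsets $BL_{i-1}y_i$ and $BL_{i-1}$ of $L_i$ meet. This gives $y_i\in L_{i-1}BL_{i-1}$. The group $L_{i-1}$ is generated by entries other than $y_i$, so Nielsen moves replace $y_i$ by an element of $B$. This changes none of the groups $L_0,\ldots,L_m$, so we can do it for all these $i$ in turn.

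The resulting tuple in $\cC$ has $\ell+1$ entries in $T$. By Lemma \ref{lem:euclid}, it is connected to a tuple with an entry equal to $1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}
Put $S=\Ga/Z(\Ga)$. Among the connected linear algebraic groups over the given field that contain a copy of $S$, take one of least dimension. Since $S$ is non-abelian simple, it embeds in one of the factors in (F3). So we may assume that this group is a group $G$ as in \S\ref{subsec:notation}, with $n\leq d$. By minimality, $S$ satisfies the hypothesis of Proposition \ref{prop:redundant}. Put $b=10nm$.

Take a generating $k$-tuple of $\Ga$ with $k\geq b$. Nielsen moves commute with the projection to $S$. So by Proposition \ref{prop:redundant}, after Nielsen moves the first $k-1$ entries generate a subgroup $H$ with $HZ(\Ga)=\Ga$. Then $\Ga=[\Ga,\Ga]=[H,H]\subset H$, and the last entry can be replaced by $1$. Repeating this on the remaining entries, we connect the tuple to one of the form $(\mathbf x,1,\ldots,1)$, where $\mathbf x$ is a generating $b$-tuple.

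Now let $k\geq2b$. If $\mathbf x$ and $\mathbf y$ are generating $b$-tuples, and $\mathbf 1$ is the trivial $b$-tuple, then Nielsen moves on the first $2b$ entries give
\[
(\mathbf x,\mathbf 1)\to(\mathbf x,\mathbf y)\to(\mathbf 1,\mathbf y)\to(\mathbf y,\mathbf 1).
\]
Hence $\tilde X_k(\Ga)$ is connected. Finally, $2b\leq20n(24n\log_2n+1)\leq500\,d^2\log_2d$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
A finite simple group of Lie type is by definition a subgroup of a connected, simple, adjoint algebraic group over $\overline{\bF_p}$. If its Lie rank is at most $r$, in either the twisted or the untwisted sense, then the algebraic group has rank $\ell\leq2r$ and dimension at most $4\ell^2\leq16r^2$. By Theorem \ref{thm:dim}, we may take $c(r)=500\,(16r^2)^2\log_2(16r^2)$. \qed

\end{document}
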